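\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\def \r{\mathbb R}
\def \hf{\mathrm{H}\Phi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Meet-join conditions for plane tensegrities]
{A short proof of the meet-join criterion for plane tensegrities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Karpenkov's theorem that a plane framework in general
position carries a non-parallelizable tensegrity exactly when it satisfies a
system of ``meet-join'' conditions, one for each simple cycle.
Each framing line in these conditions is the line of a sum of two forces,
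and this allows us to evaluate the condition of a cycle in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a graph drawn in the plane with straight edges.
{\it Why should incidences of points and lines decide whether the drawing
supports a self-stress?}
A theorem of O.~Karpenkov~\cite{Kar} says that in general position they do.
Our aim is to derive this theorem from two short computations.

\vspace{2mm}

{\noindent
{\bf Background.}
Graphical methods for the equilibrium of forces go back to
P.~Varignon~\cite{Var} and J.C.~Maxwell~\cite{Max}.
For their projective form we refer to H.~Crapo and W.~Whiteley~\cite{CW}.
N.L.~White and W.~Whiteley in~\cite{WW} described the stressed realizations of
a generically isostatic graph by a bracket polynomial, and F.~Doray,
O.~Karpenkov, and J.~Schepers in~\cite{DKS} found incidence conditions for
graphs with few vertices.
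}

\vspace{2mm}

{\noindent
{\bf Conditions on cycles.}
Arbitrary graphs were treated in~\cite{Kar}.
The proof there studies monodromy operators of framed cycles and equivalence
classes of resolution schemes. It then replaces the graph by a trivalent
``quantization'' and builds a stress on it by induction on the vertices.
}

Later papers express the cycle conditions by products of ratios.
O.~Karpenkov and C.~M\"uller in~\cite{KM} characterized stressed frameworks of
valence at most $d+1$ in $\r^d$ by the exactness of a multiplicative $1$-form;
see also~\cite{KMP}. In the plane this is the trivalent case.
Recently O.~Karpenkov and B.~Schulze in~\cite{KS} reached higher valences by
passing to ``phantom'' frameworks. They obtain equations in Ceva coefficients
and auxiliary variables rather than meet-join conditions.
As far as we know, the argument of~\cite{Kar} has remained the only proof of the
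meet-join criterion for arbitrary valences.

\vspace{2mm}

{\noindent
{\bf The present proof.}
We stay on the original graph and need neither monodromy operators nor
quantizations or phantoms.
The non-fixed lines at a vertex prescribe the forces there up to a factor, so
the only issue is whether these factors can be matched along the edges.
We show that the determinant expressing the condition of a cycle equals
$1-\lambda$ times a product of determinants of edge lines, where $\lambda$ is
the mismatch accumulated around the cycle (Proposition~\ref{cycle}).
A spanning tree then finishes the proof.
}

The conditions themselves, and the interpretation of the lines of a resolution
scheme by partial sums of forces, are due to~\cite{Kar}.
The matching along a spanning tree is the standard exactness argument, used for
stresses in~\cite{KM,KMP,KS} and known as switching in the theory of gain
graphs~\cite{Zas}.
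Behind identity~\eqref{proj} is the classical rule for funicular polygons: the
resultant of consecutive loads passes through the intersection of the two outer
sides. Our contribution is to evaluate the constructions of~\cite{Kar} directly
with these tools. No result of the cited papers is used in the proof.

\vspace{2mm}

{\noindent
{\bf Organization of the paper.}
Section~1 contains the definitions and the statement (Theorem~\ref{main}).
We treat cycles in Section~2 and vertices in Section~3, and we combine the two
in Section~4. Section~5, on which the proof does not depend, discusses the
genericity of the non-fixed lines and shows that it cannot be omitted.
}

\section{Frameworks, geometric conditions, and the main theorem}

In Subsections~1.1--1.3 we write the definitions of~\cite{Kar} in vector
notation, and in Subsection~1.4 we state the theorem.
Section numbers in~\cite{Kar} refer to the arXiv version of December 2015.

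\subsection{Forces and tensegrities}

Points and lines of $\r P^2$ are represented by nonzero vectors of $\r^3$, and a
point $p$ lies on a line $\ell$ if $\langle \ell,p\rangle=0$.
A {\it force} is a vector $f\in\r^3$; the $2$-form $dp\wedge dq$ of~\cite{Kar}
corresponds to $p\times q$.
If $f\ne0$, the line represented by $f$ is its {\it line of force},
denoted by $[f]$.

Throughout, $G$ is a connected graph on the vertices $1,\ldots,n$, without loops
and multiple edges, and with all degrees at least $3$.
We write $N_i$ for the set of neighbours of $i$.
A {\it framework} $G(P)$ places the vertices at distinct points
$P=(p_1,\ldots,p_n)$ of $\r P^2$.

\begin{definition}
A {\it star} at $p_i$ is a family of nonzero forces $(F_{i,j})_{j\in N_i}$ with
$[F_{i,j}]=p_ip_j$ and with sum zero. For $A\subset N_i$ put
$$
F_{i,A}=\sum_{j\in A}F_{i,j}.
$$
The star is {\it non-parallelizable} if $F_{i,A}$ and $F_{i,B}$ are linearly
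independent whenever $A$ and $B$ are nonempty proper subsets of $N_i$ that are
neither equal nor complementary.
A {\it non-parallelizable tensegrity} on $G(P)$ consists of a
non-parallelizable star at each vertex, such that $F_{i,j}+F_{j,i}=0$ for each
edge $ij$.
\end{definition}

\begin{definition}
A simple cycle of $G(P)$ is {\it in general position} if the lines of its edges
are distinct and no three of them are concurrent.
The framework is {\it in general position} if this holds for all its simple
cycles with fewer than $n$ vertices.
\end{definition}

\subsection{Resolution schemes}

\begin{definition}
A {\it resolution scheme} at $p_i$ is a tree with vertices of degrees $1$ and
$3$, together with a line through $p_i$ for each of its edges.
The vertices of degree $1$ are labelled bijectively by $N_i$, and the pendant
edge at $j$ carries the line $p_ip_j$.
The lines of the remaining $|N_i|-3$ {\it interior} edges are called
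{\it non-fixed}.
\end{definition}

Fix such a labelled tree $T_i$ for each $i$.
The configuration space $\Xi_G(P)$ is the set of all choices of non-fixed lines
on $T_1,\ldots,T_n$.
An edge $e$ of a tree splits $N_i$ into two parts, and we denote either of them
by $A(e)$. The two possible sums $F_{i,A(e)}$ differ only in sign.

\begin{definition}\label{generic}
A star {\it fits} a resolution scheme if, for every edge $e$, the force
$F_{i,A(e)}$ is nonzero and acts along the line of $e$.
A scheme is {\it generic} if a non-parallelizable star fits it.
An element of $\Xi_G(P)$ is {\it generic} if all its $n$ schemes are generic.
\end{definition}

\begin{remark}
These are the {\it strongly generic} schemes of~\cite[\S4.2]{Kar}.
There one asks for distinct lines on adjacent edges and for an equilibrium load
on the tree whose pendant forces are non-parallelizable.
Adding the equilibrium equations on one side of $e$ shows that such a load has
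the force $\pm F_{i,A(e)}$ in $e$.
Conversely, the partial sums of a non-parallelizable star form such a load, and
different edges receive different lines.
Genericity concerns one vertex at a time; see also Proposition~\ref{unique}.
\end{remark}

\subsection{The geometric condition of a cycle}

Four operations are allowed: the meet $\ell\cap\ell'$ of two lines, the join
$(p,q)$ of two points, and the choice of a point on a line, or of a line through
a point, outside a finite set.
In~\cite{Kar} the meet or join of two equal objects has the value {\it true},
this value is passed on by later operations, and a relation containing it is
fulfilled.
In our notation both meet and join are the cross product, {\it true} is the zero
vector, and the concurrency relation for three lines is the vanishing of their
determinant.

\subsubsection{Surgeries}\label{surgery}
Let $e$ be an interior edge of a scheme at $p=p_i$, with line $\ell$.
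Let $\alpha,\beta$ be the lines of the two other edges at one end of $e$, and
$\gamma,\delta$ those at the opposite end.
An {\it $\hf$-surgery} regroups these four edges, so that $\alpha,\gamma$ meet
at one end of $e$ and $\beta,\delta$ at the other.
It replaces $\ell$ by a line $\ell^*$ drawn as follows~\cite[\S6.1.2]{Kar}.

\begin{itemize}
\item Choose a line $\ell_\infty$ not through $p$ and regard it as the line at
infinity. Drawing a parallel then takes one meet and one join.
\item Choose a finite point $x\ne p$ on $\alpha$.
\item Let $y$ be the point where the parallel to $\ell$ through $x$ meets
$\gamma$.
\item Let $z$ be the point where the parallel to $\beta$ through $x$ meets the
parallel to $\delta$ through $y$. Put $\ell^*=(p,z)$.
\end{itemize}

\subsubsection{Framing lines}
Let $j,k\in N_i$ be distinct.
If the path from $j$ to $k$ in the tree contains an interior edge, a surgery at
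this edge shortens the path.
So some sequence of surgeries brings the pendant edges of $j$ and $k$ to a
common vertex. Fix any such sequence.
The line of the third edge at that vertex is the {\it framing line}
$\ell_{j,i,k}$.

\subsubsection{Projections}
Let $C$ be a simple cycle, with vertices renumbered as $p_1,\ldots,p_m$ and
indices taken modulo $m$.
Write down the cyclic sequence in which its edge lines $h_i=p_ip_{i+1}$
alternate with its framing lines $\ell_i=\ell_{i-1,i,i+1}$:
$$
\ell_1,\ h_1,\ \ell_2,\ h_2,\ \ldots,\ \ell_m,\ h_m .
$$
A {\it projection} deletes an edge line $h$ and merges the two framing lines
next to it, by the rule
$$
h',\ \mu,\ h,\ \nu,\ h''
\quad\longmapsto\quad
h',\ (h'\cap h'',\,\mu\cap\nu),\ h''.
$$

\begin{definition}
Apply $m-3$ projections, in any fixed order.
The {\it geometric condition} of $C$ is the concurrency relation for the three
framing lines that remain~\cite[\S\S3.3, 6.1]{Kar}.
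\end{definition}

\begin{example}
At a vertex of degree $3$ the framing line of two edges is the line of the third
edge. Hence for a triangle in the graph of the triangular prism the condition
says that the three edges leaving the triangle lie on concurrent lines.
\end{example}

\subsection{Statement of the theorem}

\begin{theorem}[{Karpenkov \cite[\S2.5]{Kar}}]\label{main}
For a framework $G(P)$ in general position the following are equivalent.

$($a$)$ $G(P)$ admits a non-parallelizable tensegrity.

$($b$)$ Some generic element of $\Xi_G(P)$ satisfies the geometric conditions of
all simple cycles of $G$.

$($c$)$ Some generic element of $\Xi_G(P)$ satisfies the geometric conditions of
all simple cycles with fewer than $n$ vertices.
\end{theorem}

\begin{remark}
The statement in~\cite{Kar} speaks of all simple cycles and does not mention
genericity. The conditions it refers to are, however, defined only for generic
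schemes and for cycles that miss a vertex~\cite[\S6.1.4]{Kar}.
So the result proved there is the equivalence of (a) and (c).
Item (b) covers the wording with all cycles.
Without the word ``generic'' the theorem is false; see Example~\ref{wheel}.
\end{remark}

\section{Evaluating the condition of a framed cycle}

In Subsection~2.1 we measure how far a collection of stars is from being a
tensegrity. In Subsection~2.2 we show that the geometric condition of a cycle
detects exactly this defect.

\subsection{Gains}\label{gains}

Suppose that a star is given at every vertex.
For an edge $ij$ the forces $F_{i,j}$ and $F_{j,i}$ are nonzero and have the
same line, so
$$
F_{j,i}=-g_{i,j}F_{i,j}
$$
for a unique number $g_{i,j}\ne0$, the {\it gain}.
We have $g_{j,i}=1/g_{i,j}$, and $F_{i,j}+F_{j,i}=0$ if and only if $g_{i,j}=1$.

Multiplying the star at $p_i$ by a nonzero number multiplies each $g_{j,i}$ by
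this number and divides each $g_{i,j}$ by it. This has two consequences.
First, for a cycle $C=p_1\ldots p_m$ the product
$$
\lambda(C)=g_{1,2}\,g_{2,3}\cdots g_{m,1}
$$
is not affected by rescaling the stars.
Second, the gains on any given subtree of $G$ can be made equal to $1$, by
rescaling the stars one after another, moving away from a root.

\subsection{A closed formula}

\begin{proposition}\label{cycle}
Let $C=p_1\ldots p_m$ be a simple cycle with framing lines
$\ell_i=[F_{i,i-1}+F_{i,i+1}]$.
If $\lambda(C)=1$, then the geometric condition of $C$ holds.
If $C$ is in general position, the converse is also true.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda(C)$.
Number the vertices so that no projection deletes the edge $p_mp_1$.
Rescale the stars so that the gains on the path $p_1\ldots p_m$ are $1$; then
$g_{m,1}=\lambda$. Put
$$
a_i=F_{i,i+1}\quad(1\le i\le m),\qquad a_0=-F_{1,m}=\lambda a_m .
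$$
Then $\ell_i=[a_i-a_{i-1}]$ for $1\le i\le m$.
So the sequence of lines of $C$, cut open at the edge $p_mp_1$, is represented
by
$$
a_0,\quad a_1-a_0,\quad a_1,\quad a_2-a_1,\quad\ldots,\quad a_m-a_{m-1},\quad a_m .
$$
Each framing term is the difference of its two neighbours.
A projection preserves this pattern up to a scalar factor. Indeed, if it deletes
$a_s$, standing between $a_r$ and $a_t$, then the new framing term is
\begin{equation}\label{proj}
(a_r\times a_t)\times\big((a_s-a_r)\times(a_t-a_s)\big)
=\det(a_r,a_s,a_t)\,(a_t-a_r).
\end{equation}
This is the identity $(v\times u)\times(w\times u)=\det(v,w,u)\,u$ for
$u=a_t-a_r$, $v=a_r$, and $w=a_s-a_r$.

After $m-3$ projections the remaining edge terms are $a_0,a_r,a_s,a_m$ for some
$0<r<s<m$. Adding columns and using $a_0=\lambda a_m$, we get
$$
\begin{aligned}
\det(a_r-a_0,\,a_s-a_r,\,a_m-a_s)
&=\det(a_r-a_0,\,a_s-a_0,\,a_m-a_0)\\
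&=(1-\lambda)\det(a_r,a_s,a_m).
\end{aligned}
$$
Restoring the scalar factors from~\eqref{proj}, we see that the geometric
condition of $C$ is the equation
$$
(1-\lambda)\,D_1\cdots D_{m-2}=0,
$$
where each $D_i$ is the determinant of the lines of three different edges
of~$C$. If $C$ is in general position, no $D_i$ vanishes.
\end{proof}

\section{Surgeries at a vertex and partial sums of forces}

Here we show that the framing lines of a generic scheme have the form required
in Proposition~\ref{cycle}. We begin with a single surgery, in the notation of
Subsubsection~\ref{surgery}.

\begin{lemma}\label{onesurgery}
Let the lines $\alpha,\beta,\gamma,\delta,\ell$ through $p$ be distinct.
Let $a,b,c,d$ be nonzero forces along $\alpha,\beta,\gamma,\delta$ with
$a+b+c+d=0$ and $[a+b]=\ell$.
Then $a+c\ne0$ and $\ell^*=[a+c]$, for all choices of $\ell_\infty$ and $x$.
\end{lemma}

\begin{proof}
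Represent finite points by vectors $q$ with $\langle\ell_\infty,q\rangle=1$.
A nonzero force $f$ whose line contains $p$ becomes an affine function
$f(q)=\langle f,q\rangle$, and its level sets are the parallels to $[f]$.
The points $y$ and $z$ are well defined and finite, since $\gamma\ne\ell$ and
$\beta\ne\delta$.

Put $\tau=(a+b)(x)=(a+b)(y)$. As $x\notin\ell$, we have $\tau\ne0$.
From $a(x)=0$ we get $b(x)=\tau$, and from $c(y)=0$ we get $d(y)=-\tau$.
Therefore $b(z)=\tau$ and $d(z)=-\tau$.
So $z\ne p$, and $b+d$ vanishes at both $p$ and $z$.
Finally, $b+d=-(a+c)$ is nonzero because $\beta\ne\delta$.
\end{proof}

\begin{corollary}\label{framing}
If a non-parallelizable star fits a scheme at $p_i$, then
$\ell_{j,i,k}=[F_{i,j}+F_{i,k}]$ for all distinct $j,k\in N_i$.
\end{corollary}

\begin{proof}
In a surgery at $e$, the four edges adjacent to $e$ cut off four sets that
partition $N_i$. Let $a,b,c,d$ be the sums of the star over these sets.
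The five edges involved split $N_i$ in five different ways, so their lines are
distinct. The surgery changes only the splitting given by $e$, whose partial sum
becomes $\pm(a+c)$. By Lemma~\ref{onesurgery} the same star fits the new scheme.
After the last surgery, the edge carrying $\ell_{j,i,k}$ cuts off the set
$\{j,k\}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

{\noindent
{\it $($a$)\Rightarrow($b$)$.}
Given a non-parallelizable tensegrity, assign to each interior edge $e$ of $T_i$
the line $[F_{i,A(e)}]$, which passes through $p_i$.
The stars of the tensegrity fit these schemes, so we have a generic element of
$\Xi_G(P)$. All gains equal $1$.
By Corollary~\ref{framing} and Proposition~\ref{cycle}, the condition of every
simple cycle holds.
}

\vspace{2mm}

{\noindent
{\it $($b$)\Rightarrow($c$)$} is trivial.
}

\vspace{2mm}

{\noindent
{\it $($c$)\Rightarrow($a$)$.}
At each vertex take a non-parallelizable star that fits the given scheme.
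Extend the set of edges at $p_1$ to a spanning tree $S$ of $G$, and rescale the
stars so that all gains on $S$ equal $1$.
The stars remain non-parallelizable and still fit the schemes.
}

An edge $ij$ outside $S$, followed by the path from $j$ to $i$ in $S$, forms a
simple cycle $C$ with $\lambda(C)=g_{i,j}$.
The tree $S$ has a vertex of degree at least $3$, so no path in $S$ visits all
the vertices. Hence $C$ has fewer than $n$ vertices.
It is therefore in general position and satisfies its geometric condition.
Corollary~\ref{framing} and Proposition~\ref{cycle} give $g_{i,j}=1$.
Thus all gains equal $1$, and the stars form a non-parallelizable tensegrity.
\qed

\begin{remark}
The last implication used general position and the geometric conditions only for
the $|E(G)|-n+1$ fundamental cycles of $S$.
\end{remark}

\section{On the genericity of the non-fixed lines}

In Subsection~5.1 we show that the lines determine the forces, so that generic
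solutions parametrize the tensegrities.
In Subsection~5.2 we give a non-generic solution on a framework with no
non-parallelizable tensegrity.

\subsection{Recovering the forces from the lines}

The following observation, essentially from~\cite[\S4.2]{Kar}, shows that
genericity of a scheme is tested on a single, easily computed star.

\begin{proposition}\label{unique}
If adjacent edges of a resolution scheme carry distinct lines, then some star
fits the scheme, and this star is unique up to a factor.
\end{proposition}

\begin{proof}
Direct the tree away from a vertex $j$ of degree $1$, and put a nonzero force
along $p_ip_j$ on the first edge.
At each vertex of degree $3$ the three lines are distinct and concurrent.
So the incoming force is, in a unique way, a sum of two forces along the
outgoing lines, and both are nonzero.
The forces that reach the other vertices of degree $1$, together with the
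negative of the initial force, form a fitting star.
The partial sums of any fitting star obey the same splitting rule, so they are
determined by $F_{i,j}$.
\end{proof}

\begin{corollary}
For a framework in general position, the non-parallelizable tensegrities, taken
up to a factor, are in bijection with the generic elements of $\Xi_G(P)$ that
satisfy the geometric conditions of all simple cycles.
\end{corollary}

\begin{proof}
The proof of (a)$\Rightarrow$(b) defines the map, and the proof of
(c)$\Rightarrow$(a) shows that it is onto.
By Proposition~\ref{unique}, two tensegrities with the same image have
proportional stars at each vertex.
The factors agree at adjacent vertices because $F_{i,j}=-F_{j,i}\ne0$.
Since $G$ is connected, they all agree.
\end{proof}

\subsection{Genericity cannot be omitted}

\begin{example}\label{wheel}
Let $G$ be the wheel with rim $p_1p_2p_3p_4$ and hub $p_5$, where
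$$
\begin{gathered}
p_1=(1,1,1),\qquad p_2=(-1,1,1),\qquad p_3=(-1,-1,1),\\
p_4=(1,-1,1),\qquad p_5=(1,2,0).
\end{gathered}
$$
No three of these points are collinear, so all cycles of length $3$ or $4$, and
hence $G(P)$, are in general position.
Put $F_{i,j}=w_{i,j}\,p_i\times p_j$, where $w_{i,j}=w_{j,i}$ and
$$
w_{1,2}=1,\quad w_{3,4}=-1,\quad
w_{1,4}=w_{1,5}=w_{3,5}=2,\quad w_{2,3}=w_{2,5}=w_{4,5}=-2 .
$$
For $i=1,\ldots,5$ the sum $\sum_j w_{i,j}p_j$ equals $3p_1$, $-p_2$, $-3p_3$,
$p_4$, and $0$ respectively.
So these forces form a star at each vertex, and all gains are $1$.
At a rim vertex any one force in equilibrium determines the other two, so every
equilibrium load on $G(P)$ is a multiple of $F$. Since
$$
F_{5,1}+F_{5,2}=(0,0,-8)\qquad\hbox{and}\qquad F_{5,1}+F_{5,4}=(0,0,4)
$$
are proportional, $G(P)$ has no non-parallelizable tensegrity.

Now take any tree $T_5$ and give its only interior edge $e$ the line
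$[F_{5,A(e)}]$.
The four edge lines at $p_5$ are distinct, and $F_{5,A(e)}$ is up to sign the
sum of either of two complementary pairs of forces.
So this line is well defined and differs from all four.
Each framing line requires at most one surgery, and Lemma~\ref{onesurgery} gives
$\ell_{j,i,k}=[F_{i,j}+F_{i,k}]$ in all cases.
By Proposition~\ref{cycle} the geometric conditions of all simple cycles hold.
\end{example}

\begin{thebibliography}{99}

\bibitem{CW}
H.~Crapo, W.~Whiteley,
{\it Statics of frameworks and motions of panel structures, a projective
geometric introduction}, Structural Topology, vol.~6 (1982), pp.~43--82.

\bibitem{DKS}
F.~Doray, O.~Karpenkov, J.~Schepers,
{\it Geometry of configuration spaces of tensegrities},
Discrete Comput. Geom., vol.~43, no.~2 (2010), pp.~436--466.

\bibitem{Kar}
O.~Karpenkov,
{\it The combinatorial geometry of stresses in frameworks},
arXiv:1512.02563 (2015);
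Discrete Comput. Geom., vol.~65, no.~1 (2021), pp.~43--89.

\bibitem{KM}
O.~Karpenkov, C.~M\"uller,
{\it Geometric criteria for realizability of tensegrities in higher dimensions},
SIAM J. Discrete Math., vol.~35, no.~2 (2021), pp.~637--660.

\bibitem{KMP}
O.~Karpenkov, C.~M\"uller, G.~Panina, B.~Servatius, H.~Servatius, D.~Siersma,
{\it Equilibrium stressability of multidimensional frameworks},
arXiv:2009.05469 (2020).

\bibitem{KS}
O.~Karpenkov, B.~Schulze,
{\it Phantoms of frameworks and their stressability},
arXiv:2612.13977 (2026).

\bibitem{Max}
J.C.~Maxwell,
{\it On reciprocal figures and diagrams of forces},
Philos. Mag. (4), vol.~27 (1864), pp.~250--261.

\bibitem{Var}
P.~Varignon, {\it Nouvelle m\'ecanique ou statique}, Paris, 1725.

\bibitem{WW}
N.L.~White, W.~Whiteley,
{\it The algebraic geometry of stresses in frameworks},
SIAM J. Alg. Disc. Meth., vol.~4, no.~4 (1983), pp.~481--511.

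\bibitem{Zas}
T.~Zaslavsky,
{\it Biased graphs. I. Bias, balance, and gains},
J. Combin. Theory Ser. B, vol.~47, no.~1 (1989), pp.~32--52.

\end{thebibliography}
\end{document}
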